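# Random generation with exact frequencies for arbitrarily many types of atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the uniform generation of context-free structures of size $n$ in which the number of occurrences of each of $k$ types of atoms is prescribed exactly. The general algorithms known for this problem take time exponential in $k$.

We attach a condition number $\kappa$ to the specification and the target. When $n$ exceeds a fixed power of $\kappa$, we generate an exactly uniform structure in $n\kappa^{O(1)}$ expected arithmetic operations. The cost does not depend on $k$, which may be proportional to $n$, and the individual counts may be as small as $1$.

We then bound $\kappa$ when the undistinguished atoms connect the specification and the target can be met with room to spare. This gives, for instance, uniform words with exact counts of $n^{\Omega(1)}$ overlapping motifs. Two hardness results show that the size requirement cannot be dropped. Lastly, for automata with positive and moderately bounded weights, we give an almost exact sampler in polynomial time, with no restriction on the number of states or letters.

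## 1. Introduction

The recursive method [15] and Boltzmann samplers [14] turn a combinatorial specification into a uniform random generator. When only the size is prescribed, linear time has been reached for simple trees [13], irreducible context-free classes [24] and general context-free classes [7]. Applications, notably null models in bioinformatics, also need to control how often each feature occurs.

Denise, Ponty and Termier [11] gave two forms to this requirement. In the first, frequencies are prescribed on average, and one looks for suitable weights. Convex optimization now finds Boltzmann weights in polynomial time, for thousands of parameters [4]. We address the second form.

> *Generation according to exact frequencies.* Given a specification with atoms $\mathcal Z_0,\dots,\mathcal Z_k$ and integers $n_0,\dots,n_k$ of sum $n$, draw uniformly a structure having exactly $n_i$ atoms $\mathcal Z_i$ for every $i$.

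The algorithm of [11] needs $O(\prod_i n_i^2)$ preprocessing operations. Bodini and Ponty [8] obtain $O(n^{1+k/2})$ by rejection, for a fixed strongly connected grammar and with a tolerance on the size. Linear time is known for regular languages on two letters [6]. For unbounded $k$, the polynomial cases we know of rest on a special structure, such as Euler tours in directed [20] or undirected [10] graphs. The general problem contains the Hamiltonian path problem, so some hypothesis is necessary.

We show that $k$ itself is not the obstacle.

1. If $n$ exceeds a fixed power of a condition number $\kappa$, exact generation takes $n\kappa^{O(1)}$ operations, whatever $k$ (Theorem 4).
2. Simple combinatorial hypotheses bound $\kappa$ (Theorem 8). Under these hypotheses, the problem is NP-hard without a lower bound on $n$ of the kind we impose (Proposition 9).
3. For automata with positive weights, the number of states need not be restricted either (Theorem 10).

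A Boltzmann sampler lets each node choose an atom, and must then hit $k$ counts. We let each atom choose the form of its node. The counts are then correct by construction, and one balance equation per nonterminal remains. We meet these equations by steering the successive choices.

Several ingredients are borrowed. Drawing a profile before the tree goes back to Devroye [13]. Gaussian estimates in high dimension around a maximum entropy point are used in [3, 21], and our condition (C3) is akin to the local decodability of [21]. Steering by a quadratic value function is classical in stochastic control; see [18] for its use in sampling. Exactness comes from a rarely executed slow branch, in the spirit of [12]. Theorem 10 uses a one-sided eigenvalue bound, as [9] does for the hard-core model.

Section 2 sets up the specifications. Section 3 presents the main algorithm, and Section 4 bounds its condition number. Section 5 deals with large specifications.

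## 2. Context-free specifications and their skeletons

A specification has $d$ nonterminals, an axiom $S$, and rules $A\to\mathcal Z_i\,B_1\cdots B_j$ with $j\ge0$. This is the form of tree grammars, of automata with an end marker, and of grammars in Greibach normal form.

The **shape** of such a rule is $\rho=(A;B_1,\dots,B_j)$. We write $A_\rho=A$ and call $j_\rho=j$ the arity. The rule of type $i$ and shape $\rho$ comes in $w_{i\rho}\in\mathbb N$ distinguishable copies. The **structures** are the derivation trees rooted at $S$. For an unambiguous grammar they are the words of the language.

The set of shapes is the **skeleton**. Its size is $\sigma=\sum_\rho(1+j_\rho)$, and we assume $d\le\sigma$. A skeleton can carry exponentially many different types of atoms. Types with $n_i=0$ are deleted. We count arithmetic operations on rationals of polynomial length, a coin toss with rational bias being one operation.

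Put $\partial\rho=e_A-e_{B_1}-\dots-e_{B_j}\in\mathbb Z^d$. For a vector $\mathbf v$ indexed by shapes or rules $c$, let
$$\partial\mathbf v=\sum_c v_c\,\partial c,\qquad m_A(\mathbf v)=\sum_{c:\,A_c=A}v_c .$$
The rule counts of a structure satisfy $\partial\mathbf v=e_S$. The next formula is a form of multivariate Lagrange inversion [16, 5].

**Lemma 1.** *Consider labelled nodes with given shapes, the sum of whose vectors $\partial\rho$ is $\mathbf f\ge0$. Let $m_A$ be the number of nodes with left-hand side $A$. Let $L$ be the matrix, indexed by the $A$ with $m_A>0$, whose row $A$ is the sum of $\partial\rho$ over these nodes. The number of ways to assemble the nodes into a forest with $f_A$ distinguishable roots of each type $A$ is*
$$T=\det L\ \prod_{A:\,m_A>0}(m_A-1)!\,.$$
*A uniform forest can be drawn in $\sigma^{O(1)}$ operations per node.*

**Proof.** We use induction on the number of nodes, the empty case being trivial. If there are nodes but $\mathbf f=0$, the rows of $L$ sum to zero and there is no forest.

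Otherwise fix a root, of type $A$, and sum over the node $v$ placed there. Removing $v$ subtracts $\partial\rho_v$ from row $A$. If $m_A\ge2$, the resulting determinants sum to $(m_A-1)\det L$, by linearity in that row. If $m_A=1$, no node has a child of type $A$. Column $A$ of $L$ is then $e_A$, and deleting this row and column preserves the determinant. The formula follows in both cases.

The same recurrence draws the forest, with one determinant per shape at each step. ∎

Label the $n$ atoms. A labelled structure is a choice of a rule for each atom, followed by an assembly, and every structure has $\prod n_i!$ labellings. This already removes $k$ from the exponent.

**Proposition 2.** *For any target, a uniform structure can be generated in $(n+1)^{O(\sigma)}$ operations.*

**Proof.** Process the atoms one at a time, and tabulate the number of choices leading to each vector of shape counts. Weight the final vectors by $T$ if they satisfy $\partial\mathbf v=e_S$, and by $0$ otherwise. Draw the choices backwards and apply Lemma 1. ∎

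## 3. Generation according to exact frequencies

### 3.1. Weights and the condition number

Declare some types to be **core** and the others **free**. Let $\mathcal R$ be the set of rules of core types.

A **profile** is a vector $\mathbf z=(\mathbf x,\mathbf y)$. Here $x_\rho$ counts the free atoms of shape $\rho$, for the shapes available to some free type, and $y_c$ counts the uses of $c\in\mathcal R$. We call $\mathbf x$ **attainable** if it results from a choice of a rule for each free atom. The profile is **balanced** if $\partial\mathbf z=e_S$ and $\mathbf y$ has total $n_i$ on each core type $i$. Let $\Lambda$ be the lattice of the $\mathbf y\in\mathbb Z^{\mathcal R}$ with $\partial\mathbf y=0$ and total zero on each core type.

Positive rationals $\mu_A,h_A$ define, for each type $i$, a law on shapes:
$$p_i(\rho)\ \propto\ w_{i\rho}\,\mu_{A}\,\frac{h_{B_1}\cdots h_{B_j}}{h_{A}},\qquad \rho=(A;B_1,\dots,B_j).\tag{1}$$
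Let $\mathbf z^*=(\mathbf x^*,\mathbf y^*)$ be the expected profile when each of the $n$ atoms follows its law. Put $m_A^*=m_A(\mathbf z^*)$ and $\pi_c=z_c^*/m^*_{A_c}$.

The weights are **tuned** if $|m_A^*-\mu_A|\le1$ for all $A$ and $\|\partial\mathbf z^*-e_S\|_\infty\le1$. Up to these tolerances, the $\pi_c$ are the branching probabilities of the Boltzmann sampler whose expected counts are $n_0,\dots,n_k$.

Let $P_{AB}$ be the mean number of children of type $B$ of a node of type $A$ under $\pi$. A prime on a matrix or vector indexed by nonterminals means that the index $S$ is deleted.

**Definition 3.** Let $\kappa\ge2$ be an integer. A **$\kappa$-certificate** consists of a set of core types, tuned weights, integer matrices $\Gamma,\Pi$ and an integer vector $\mathbf y_0$, such that the following hold.

- **(C1)** $\sigma\le\kappa$, every $m_A^*\ge n/\kappa$, and every $y_c^*\ge n/\kappa$.
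- **(C2)** The row sums of $\sum_{j\ge0}(P')^j$ are at most $\kappa$.
- **(C3)** The entries of $\Gamma$ and $\Pi$ are at most $\kappa$ in absolute value, and $\Pi$ is a projection of $\mathbb Z^{\mathcal R}$ onto $\Lambda$. For every attainable $\mathbf x$, the vector $(\mathbf x,\mathbf y_0+\Gamma\mathbf x)$ is balanced, negative entries being allowed. Finally, $\|\mathbf y_0+\Gamma\mathbf x^*-\mathbf y^*\|_\infty\le\kappa$.

The condition number is the least $\kappa$ for which a certificate exists. Condition (C2) says that the branching process, stopped at the occurrences of the axiom, is small on average. It does not require strong connectivity. Condition (C3) says that a change of shape of a free atom can be compensated by a few changes among the core rules. The number of free types is not restricted, and they need not be frequent.

**Theorem 4.** *There is an absolute constant $C$ with the following property. Given a $\kappa$-certificate with $n\ge\kappa^C$, the target is feasible, and an exactly uniform structure with $n_i$ atoms $\mathcal Z_i$ for all $i$ can be generated in $n\kappa^{O(1)}$ expected operations.*

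The rest of this section proves the theorem. The notation $O^*(\cdot)$ hides a factor $\kappa^{O(1)}$ with an absolute exponent. We take $C$ so large that such factors are below $n^{0.001}$. By (C1), $|\mathcal R|\le\kappa$. All vectors below thus have dimension $O^*(1)$, and we write $|\cdot|$ for the Euclidean norm.

### 3.2. From structures to independent choices

We make a sequence $\omega$ of $N$ independent choices, of probability $p(\omega)$. First, each free atom picks a shape according to (1), which gives $\mathbf x$. Then, for each $c\in\mathcal R$, we toss $2N_0$ fair coins, where $N_0=5\kappa n$, and let $u_c$ be the number of heads minus $N_0$. Thus $n\le N=O^*(n)$. Set
$$\mathbf y=\mathbf y_0+\Gamma\mathbf x+\Pi\mathbf u,\qquad \bar{\mathbf u}=\mathbf u-\Pi\mathbf u,\qquad \xi=(\mathbf x-\mathbf x^*,\mathbf u).$$
The profile $\mathbf z=(\mathbf x,\mathbf y)$ is always balanced. The vector $\xi$ is a sum $Y_1+\dots+Y_N$ of independent centred vectors of norm at most $2$, one for each choice.

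Let $b_M(u)=4^{-M}\binom{2M}{M+u}$ and $m_A=m_A(\mathbf z)$. Define $W(\omega)=p(\omega)G(\xi)$, where
$$G(\xi)=\prod_{c\in\mathcal R}\frac{(y_c^*)^{y_c}}{y_c!}\ \cdot\ \frac{T(\mathbf z)}{\prod_A\mu_A^{m_A}}\ \cdot\ \prod_{c\in\mathcal R}\frac{b_n(\bar u_c)}{b_{N_0}(u_c)}\tag{2}$$
if $\mathbf y\ge0$, and $G(\xi)=0$ otherwise. Here $T(\mathbf z)$ is the number of trees given by Lemma 1.

*It suffices to draw $\omega$ with probability proportional to $W$.* Indeed, fix the shapes of the free atoms and a vector $\mathbf y\ge0$ that balances them. The corresponding vectors $\mathbf u$ are in bijection with the integer vectors $\bar{\mathbf u}\in\ker\Pi$. By (C3), $\|\bar{\mathbf u}\|_\infty\le n$ implies $\|\mathbf u\|_\infty\le N_0$, so all those of nonzero weight can occur. Summing over the coins therefore replaces the last product in (2) by the constant $\sum_{\bar{\mathbf u}}\prod_c b_n(\bar u_c)$.

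Next, in the product of the factors (1) over all atoms, the $\mu_A$ cancel against (2), and the $h_A$ contribute the constant $1/h_S$. What remains is proportional to
$$\prod_{\text{free atoms}}w_{i\rho}\ \prod_{c\in\mathcal R}\frac{w_c^{y_c}}{y_c!}\ \,T(\mathbf z).$$
Up to a constant factor, this counts the labelled structures with these data. We finish by creating $y_c$ nodes for each core rule, assembling all nodes by Lemma 1, choosing the copies of the rules uniformly, and erasing the labels.

### 3.3. Estimating the weight

For a vector $\mathbf v$ indexed like a profile, let $E(\mathbf v)_c=v_c-\pi_c\,m_{A_c}(\mathbf v)$. Note that $E(\mathbf z^*)=0$.

**Lemma 5.** *If the entries of $\mathbf v$ sum to zero, then $|\mathbf v|=O^*(|E(\mathbf v)|+|\partial\mathbf v|)$.*

**Proof.** The row vector $\mathbf m=(m_A(\mathbf v))_A$ satisfies $\mathbf m(I-P)=\mathbf f$, where $\mathbf f=\partial\mathbf v-\partial E(\mathbf v)$. The coordinates other than $S$ give
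$$\mathbf m'=m_S\,\mathbf g+\mathbf f'(I-P')^{-1},\qquad \mathbf g=(P_{SB})_{B\ne S}\,(I-P')^{-1}\ge0 .$$
By (C2), the last term of $\mathbf m'$ has $\ell_1$ norm at most $\kappa\|\mathbf f\|_1$. Since $\sum_A m_A=0$, we get $|m_S|(1+\|\mathbf g\|_1)\le\kappa\|\mathbf f\|_1$. Hence $\|\mathbf m\|_1\le2\kappa\|\mathbf f\|_1$. Finally, $\|\mathbf v\|_1\le\|\mathbf m\|_1+\|E(\mathbf v)\|_1$. ∎

For a real vector $\xi=(\dot{\mathbf x},\mathbf u)$, put $\dot{\mathbf y}=\Gamma\dot{\mathbf x}+\Pi\mathbf u$, $\dot{\mathbf z}=(\dot{\mathbf x},\dot{\mathbf y})$ and $\dot m_A=m_A(\dot{\mathbf z})$. Define a symmetric matrix $Q$, of norm $O^*(1/n)$, by
$$\xi^{\mathsf T}Q\xi=\sum_A\frac{\dot m_A^2}{m_A^*}-\sum_{c\in\mathcal R}\frac{\dot y_c^2}{y_c^*}-\frac{2|\bar{\mathbf u}|^2}{n}+\frac{2|\mathbf u|^2}{N_0}.$$
Let $\Sigma$ be the covariance matrix of $\xi$ under $p$.

**Proposition 6.** *There is a constant $G_0>0$, depending on the instance, such that:*

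1. *$\log G(\xi)=\log G_0+\frac12\xi^{\mathsf T}Q\xi+O^*(n^{-0.2})$ for every outcome with $|\xi|\le n^{0.6}$;*
2. *$\Sigma^{1/2}Q\Sigma^{1/2}\preceq(1-\kappa^{-O(1)})I$;*
3. *the outcomes with $|\xi|>n^{0.55}$ have total weight $W$ at most $G_0\exp(-n^{0.09})$.*

**Proof.** *Part 1.* By (C3), $\mathbf z-\mathbf z^*=\dot{\mathbf z}+O^*(1)$. So all $y_c$ and $m_A$ are within $O^*(n^{0.6})$ of their tuned values, which are at least $n/\kappa$. For such a pair $(a,a^*)$, Stirling's formula gives
$$\log\frac{(a^*)^{a}}{a!}=a^*-\tfrac12\log(2\pi a^*)-\frac{(a-a^*)^2}{2a^*}+O^*(n^{-0.2}).$$
Apply this to $(y_c,y_c^*)$ and to $(m_A,\mu_A)$. It also gives $\log b_M(u)=-\frac12\log(\pi M)-u^2/M+O^*(n^{-0.2})$ for both binomial factors. These terms produce $Q$, and it remains to treat $\det L/\prod m_A$.

The rows of $L$ sum to $e_S$, so $\det L=\det L'$. We have $L'=\operatorname{diag}(\mathbf m^{*})'(I-P')+O^*(n^{0.6})$. By (C1) and (C2), the main term has an inverse of norm $O^*(1/n)$. Hence
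$$\frac{\det L}{\prod_A m_A}=\frac{\det(I-P')}{m_S^*}\bigl(1+O^*(n^{-0.4})\bigr).$$
This proves part 1. Let $n_{\rm f}=n-\sum_c y_c^*$ be the number of free atoms. Since $\det(I-P')\ge\kappa^{-d}$ and $\sum\mu_A=n+O(d)$, we also obtain
$$G_0\ge e^{-n_{\rm f}}\,n^{-O^*(1)}.\tag{3}$$

*Part 2.* Let $\xi=\Sigma\theta=(\dot{\mathbf x},\mathbf u)$. For a free atom $a$, let $p_a$ be its law and $\bar\theta_a=\sum_\rho p_a(\rho)\theta_\rho$. Then
$$\dot x_\rho=\sum_a p_a(\rho)(\theta_\rho-\bar\theta_a),\qquad u_c=\tfrac12N_0\theta_c .$$
The Cauchy–Schwarz inequality gives $\dot x_\rho^2\le x_\rho^*\sum_a p_a(\rho)(\theta_\rho-\bar\theta_a)^2$. Therefore $\theta^{\mathsf T}\Sigma\theta\ge\sum_\rho\dot x_\rho^2/x_\rho^*+2|\mathbf u|^2/N_0$, and
$$\theta^{\mathsf T}\Sigma\theta-\xi^{\mathsf T}Q\xi\ \ge\ \sum_c\frac{\dot z_c^2}{z_c^*}-\sum_A\frac{\dot m_A^2}{m_A^*}+\frac{2|\bar{\mathbf u}|^2}{n}\ =\ \sum_c\frac{E(\dot{\mathbf z})_c^2}{z_c^*}+\frac{2|\bar{\mathbf u}|^2}{n},$$
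where $c$ now runs over all coordinates of a profile.

The vector $\dot{\mathbf x}$ is a linear combination of differences of attainable vectors. By (C3), $\dot{\mathbf z}$ therefore has total zero and $\partial\dot{\mathbf z}=0$. Lemma 5 and the identity $\mathbf u=\bar{\mathbf u}+\dot{\mathbf y}-\Gamma\dot{\mathbf x}$ give $|\xi|=O^*(|E(\dot{\mathbf z})|+|\bar{\mathbf u}|)$. As $z_c^*\le n$, we get
$$\xi^{\mathsf T}Q\xi\le O^*(|\xi|^2/n)\le O^*(1)\,\bigl(\theta^{\mathsf T}\Sigma\theta-\xi^{\mathsf T}Q\xi\bigr).$$
Rearranging proves part 2.

*Part 3.* Fix a balanced profile $\mathbf z\ge0$. For nonnegative $t_\rho$, the inequality of arithmetic and geometric means gives
$$\Pr(\mathbf x)\prod_\rho t_\rho^{x_\rho}\le\prod_a\sum_\rho p_a(\rho)t_\rho\le\Bigl(\frac1{n_{\rm f}}\sum_\rho x_\rho^*t_\rho\Bigr)^{n_{\rm f}}.$$
Taking $t_\rho=x_\rho/x_\rho^*$, we get $\Pr(\mathbf x)\le\prod_\rho(x_\rho^*/x_\rho)^{x_\rho}$. We also have $y_c!\ge(y_c/e)^{y_c}$ and $T(\mathbf z)\le\prod_A m_A!\le(en)^d\prod_A(m_A/e)^{m_A}$. Tuning gives $\prod_A(m_A^*/\mu_A)^{m_A}\le e^{O^*(1)}$.

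Together with (3), these bounds show that the outcomes with profile $\mathbf z$ and a given $\bar{\mathbf u}$ have total weight at most
$$G_0\,n^{O^*(1)}\exp\Bigl(-\sum_c z_c\log\frac{z_c}{\pi_c\,m_{A_c}}\Bigr)\prod_{c\in\mathcal R} b_n(\bar u_c).$$
By Pinsker's inequality, applied to each nonterminal, the sum in the exponent is at least $|E(\mathbf z)|^2/2n$. By Lemma 5, $|\mathbf z-\mathbf z^*|=O^*(|E(\mathbf z)|+1)$.

If $|\xi|>n^{0.55}$, then $|E(\mathbf z)|$ or $|\bar{\mathbf u}|$ is thus at least $n^{0.55}\kappa^{-O(1)}$. In the first case we use the exponential factor, and in the second Hoeffding's inequality for $b_n$. Both yield a factor $\exp(-n^{0.1}\kappa^{-O(1)})$. There are at most $(n+1)^{2\kappa}$ profiles, and part 3 follows. ∎

### 3.4. Steering the choices

Rejection from $p$ could lose a factor exponential in $\kappa$, so we bias each choice according to the preceding ones. Let $\xi_t=Y_1+\dots+Y_t$, let $\Sigma_t$ be the covariance of $Y_t$, and put
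$$\Sigma_{>t}=\sum_{s>t}\Sigma_s,\qquad R_t=(I-\Sigma_{>t}Q)^{-1},\qquad Q_t=QR_t,\qquad V_t(\xi)=\tfrac12\xi^{\mathsf T}Q_t\xi .$$
Since $\Sigma_{>t}\preceq\Sigma$, part 2 of Proposition 6 also holds for $\Sigma_{>t}$. The identity
$$R_t=I+\Sigma_{>t}^{1/2}\bigl(I-\Sigma_{>t}^{1/2}Q\Sigma_{>t}^{1/2}\bigr)^{-1}\Sigma_{>t}^{1/2}Q$$
shows that $R_t$ exists, that $R_t$ and $R_t^{-1}$ have norm $O^*(1)$, and that $Q_t$ is symmetric of norm $O^*(1/n)$. Moreover $Q_N=Q$, and
$$R_{t-1}-R_t=R_{t-1}\Sigma_tQ_t,\qquad Q_{t-1}-Q_t=Q_{t-1}\Sigma_tQ_t.\tag{4}$$

At step $t$, multiply the probability of each possible value $Y$ by $1+a+a^2/2$, where
$$a=V_t(\xi_{t-1}+Y)-V_t(\xi_{t-1}),$$
and normalize. This defines a law $q$ on outcomes, with rational probabilities. Call an outcome **good** if $|\xi_t|\le n^{0.6}$ for all $t$. Let $\tau=\frac12\sum_t\operatorname{tr}(Q_t\Sigma_t)=O^*(1)$.

**Proposition 7.** *Under $q$, the outcome is good with probability at least $1/2$. Every good outcome satisfies $W(\omega)/q(\omega)=G_0e^{\tau}(1+O^*(n^{-0.2}))$. The other outcomes have total weight at most $2G_0\exp(-n^{0.09})$.*

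**Proof.** Suppose that $|\xi_{t-1}|\le n^{0.6}$. Then $a=\xi_{t-1}^{\mathsf T}Q_tY+\frac12Y^{\mathsf T}Q_tY=O^*(n^{-0.4})$, so $\log(1+a+a^2/2)=a+O^*(n^{-1.2})$. As $Y_t$ is centred under $p$, the logarithm of the normalizing constant is
$$\tfrac12\operatorname{tr}(Q_t\Sigma_t)+\tfrac12\xi_{t-1}^{\mathsf T}Q_t\Sigma_tQ_t\,\xi_{t-1}+O^*(n^{-1.4}).$$
By (4), the second term equals $V_{t-1}(\xi_{t-1})-V_t(\xi_{t-1})+O^*(n^{-1.8})$. Step $t$ therefore contributes
$$V_t(\xi_t)-V_{t-1}(\xi_{t-1})-\tfrac12\operatorname{tr}(Q_t\Sigma_t)+O^*(n^{-1.2})$$
to $\log(q/p)$. For a good outcome the sum telescopes to $\frac12\xi^{\mathsf T}Q\xi-\tau+O^*(n^{-0.2})$. Part 1 of Proposition 6 gives the second assertion.

Under the same assumption on $\xi_{t-1}$, the conditional mean of $Y_t$ under $q$ is $\Sigma_tQ_t\xi_{t-1}+O^*(n^{-0.8})$. By (4),
$$R_t\xi_t-R_{t-1}\xi_{t-1}=R_tY_t-R_{t-1}\Sigma_tQ_t\,\xi_{t-1}.$$
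This increment is $O^*(1)$, and its conditional mean is $O^*(n^{-0.8})$. Stop the process when $|\xi_t|$ first exceeds $n^{0.6}$. Then $R_t\xi_t$ is a martingale with increments $O^*(1)$, plus a total drift $O^*(n^{0.2})$. By Doob's inequality, it stays $O^*(\sqrt n)$ with probability at least $1/2$. So does $\xi_t$, in which case the process is never stopped. This is the first assertion.

For the last one, part 3 of Proposition 6 covers $|\xi|>n^{0.55}$. When $|\xi|\le n^{0.55}$, part 1 gives $G\le G_0\exp(O^*(n^{0.1}))$. By the maximal form of Hoeffding's inequality, the outcomes that are not good have probability at most $\exp(-n^{0.2}\kappa^{-O(1)})$ under $p$. The product of these two bounds is at most $G_0\exp(-n^{0.09})$. ∎

### 3.5. The algorithm

Draw from $q$ until a good outcome $\omega_0$ appears, and set $M=2W(\omega_0)/q(\omega_0)$. By Proposition 7, $W/(Mq)\in[1/3,1]$ on good outcomes. Let $\vartheta=2^{-\lfloor n^{0.08}\rfloor}$. Repeat the following until an outcome is returned.

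1. *With probability $1-\vartheta$.* Draw $\omega$ from $q$. If it is good, return it with probability $W(\omega)/(Mq(\omega))$.
2. *With probability $\vartheta$.* Compute the total weight $B$ of the outcomes that are not good. With probability $(1-\vartheta)B/(\vartheta M)$, return one of them, drawn proportionally to $W$.

The last probability is at most $1$ by Proposition 7. In each round, every outcome is returned with probability exactly $(1-\vartheta)W(\omega)/M$. The output is therefore exact, and the expected number of rounds is bounded.

Branch 1 takes $O^*(n)$ operations. Branch 2 is a dynamic program whose state consists of $t$, $\xi_t$ and a bit recording whether the bound $n^{0.6}$ has been exceeded. It takes $N^{O(\kappa)}\le1/\vartheta$ operations, so its expected cost is bounded. Section 3.2 turns $\omega$ into a uniform structure in $O^*(n)$ further operations. Good outcomes have positive weight, so the target is feasible. Theorem 4 is proved. ∎

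## 4. Specifications with undistinguished atoms

As in [11], let one type, $\mathcal Z_0$, stand for the undistinguished atoms. A **context** from $A$ to $B$ is a derivation tree rooted at $A$ that uses only $\mathcal Z_0$ and has a single unexpanded leaf, labelled $B$. We assume the following, for an integer $D\ge1$ and a real $\varepsilon\in(0,1)$.

- **(U1)** For all $A,B$, some context from $A$ to $B$ has exactly $D$ atoms. Every rule of $\mathcal Z_0$ occurs in a context with at most $D$ atoms.
- **(U2)** For each $i\ge1$, the rules of $\mathcal Z_i$ have a common arity $j_i$.
- **(U3)** Some structure has $n_i$ atoms $\mathcal Z_i$ for every $i\ge1$, and at most $n_0-\varepsilon n$ atoms $\mathcal Z_0$.

The structure in (U3) is not given to the algorithm. Let $K_1$ be the largest number of rules with a given left-hand side, counted with multiplicity. Let $K_2$ be the largest number with a given left-hand side and a given type. Put $K=\max(2,\min(K_1,2dK_2))$.

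**Theorem 8.** *Assume (U1)–(U3). In polynomial time, one can either find that the target is infeasible or compute a $\kappa$-certificate with $\kappa=(\sigma K^{D/\varepsilon})^{O(1)}$. Hence, if $n\ge(\sigma K^{D/\varepsilon})^{C'}$ for an absolute constant $C'$, each exactly uniform structure costs $n(\sigma K^{D/\varepsilon})^{O(1)}$ expected operations, whatever $k$ and $n_1,\dots,n_k$.*

**Proof.** The only core type is $\mathcal Z_0$.

*Compensation.* Let $\mathbf c_A$ be the rule counts of a context of size $D$ from $S$ to $A$, found by dynamic programming. Then $\partial\mathbf c_A=e_S-e_A$. For any vector $\mathbf v$ of shape or rule counts, put
$$\Gamma\mathbf v=\sum_A(\partial\mathbf v)_A\,(\mathbf c_A-\mathbf c_S).$$
This vector has total zero, and
$$\partial\mathbf v+\partial\Gamma\mathbf v=\sum_c(1-j_c)v_c\;e_S.\tag{5}$$

Let $\Lambda_0=\{\mathbf u\in\mathbb Z^{\mathcal R}:\sum u_c=\sum j_cu_c=0\}$, which contains $\Lambda$. Fix $c_0\in\mathcal R$ and let $g=\gcd_c(j_c-j_{c_0})$. If $g\neq0$, Bézout's identity gives an integer vector $\mathbf b$ with entries $\sigma^{O(1)}$, total zero, and $\sum j_cb_c=g$. Subtracting a multiple of $e_{c_0}$, and then a multiple of $\mathbf b$ if $g\ne0$, defines an integer projection $\Pi_0$ onto $\Lambda_0$. By (5), $\Pi=(I+\Gamma)\Pi_0$ is a projection onto $\Lambda$.

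Now solve in integers
$$\sum_c v_c=n_0,\qquad \sum_c(1-j_c)v_c=1-\sum_{i\ge1}n_i(1-j_i).$$
If there is no solution, the target is infeasible. Otherwise, (5) and (U2) show that $\mathbf y_0=\mathbf v+\Gamma\mathbf v$ makes $(\mathbf x,\mathbf y_0+\Gamma\mathbf x)$ balanced for every attainable $\mathbf x$.

*Existence of the weights.* Consider the polytope of real rule counts $r_{i\rho}\ge0$ with totals $n_i$ and $\partial\mathbf r=e_S$. It contains a positive point. To see this, start from the structure of (U3), and add real multiples of contexts from $S$ to $S$ that use all rules of $\mathcal Z_0$. Then move a small mass to the other rules, and compensate with $\Gamma$.

Let $\mathbf r^*$ maximize the concave function
$$H(\mathbf r)=\sum_{i,\rho}r_{i\rho}\log\frac{w_{i\rho}\,m_{A_\rho}(\mathbf r)}{r_{i\rho}}.$$
If $m_A(\mathbf r^*)>0$, every rule of $A$ has a positive count, since otherwise $H$ would have infinite slope towards a positive point. As $m_S\ge1$ and all nonterminals are reachable, $\mathbf r^*$ is positive. Lagrange multipliers give $\zeta_i,h_A>0$ with
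$$\pi_{i\rho}:=\frac{r^*_{i\rho}}{m_A(\mathbf r^*)}=w_{i\rho}\,\zeta_i\,\frac{h_{B_1}\cdots h_{B_j}}{h_A}.\tag{6}$$
With $\mu_A=m_A(\mathbf r^*)$, these weights are exactly tuned.

*Using the spare room.* Let $\tilde{\mathbf r}$ be the rule counts in (U3), with totals $\tilde n_i$. Gibbs' inequality gives $H(\tilde{\mathbf r})\le\log h_S-\sum\tilde n_i\log\zeta_i$, and the corresponding equality holds for $\mathbf r^*$. Hence
$$(n_0-\tilde n_0)\log(1/\zeta_0)\le H(\mathbf r^*)-H(\tilde{\mathbf r}).$$

The right side is at most $n\log K_1$, because $0\le H\le n\log K_1$. It is also at most $n\log(2dK_2)$. Indeed, let $F=\sum_{i\ge1}n_i\log((n-n_0)/n_i)$. Up to the terms $\log w$, $H$ is the size times the entropy of a rule given its left-hand side. The chain rule for entropy gives $H(\mathbf r^*)\le F+n\log(2K_2)$ and $H(\tilde{\mathbf r})\ge F-n\log d$.

Thus $\zeta_0\ge K^{-1/\varepsilon}$. Put $\delta=K^{-D/\varepsilon}$.

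*Conditions (C1) and (C2).* By (6), a context from $A$ to $B$ with at most $D$ atoms has probability at least $\delta h_B/h_A$. Probabilities are at most $1$, so (U1) gives $h_B/h_A\ge\delta$ for all $A,B$. Every such context therefore has probability at least $\delta^2$.

Consequently $\pi_c\ge\delta^2$ on $\mathcal R$, and for all $A,B$ we have $(P^j)_{AB}\ge\delta^2$ for some $j\le D$. Since $\mathbf m^*=e_S+\mathbf m^*P$, we get $m_B^*\ge\delta^2n/d$ and $y_c^*\ge\delta^4n/d$.

The matrix $\hat P_{BA}=m_A^*P_{AB}/m_B^*$ is substochastic. From any state, its chain reaches $S$ within $D$ steps with probability at least $\delta^4/d$. The entries of $\sum_j(\hat P')^j$ are thus at most $Dd/\delta^4$, and those of $\sum_j(P')^j$ at most $Dd^2/\delta^6$.

*Centring.* The real vector $\mathbf s=\mathbf y^*-\mathbf y_0-\Gamma\mathbf x^*$ has total zero and $\partial\mathbf s=0$, so $\Pi\mathbf s=\mathbf s$. Adding to $\mathbf y_0$ the image under $\Pi$ of an integer rounding of $\mathbf s$ completes (C3).

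*Computing the weights.* This is a convex program, as in [4]. In logarithmic variables, minimize $\log h_S-\sum n_i\log\zeta_i$, subject to the right sides $\tilde\pi_{i\rho}$ of (6) summing to at most $1$ for each nonterminal. At a feasible point, the excess over the minimum is $\sum r^*_{i\rho}\log(\pi_{i\rho}/\tilde\pi_{i\rho})$. By Pinsker's inequality, it controls $\tilde\pi-\pi$.

A minimizer lies in a box of polynomial size. If all rules of $\mathcal Z_0$ have the same arity, (U2) lets us rescale so that $h_S=1$. Otherwise, two rules of different arities and the bounds $\delta^2\le\pi_c\le1$ confine $\log h_S$. This confines every $h_A$. It also confines $\zeta_i$, since some rule of type $i$ has $\pi_{i\rho}\ge1/(n\sigma)$.

The ellipsoid method [17] thus gives $\pi$ to any polynomial number of bits. We recover $\mu=e_S(I-P)^{-1}$, which is stable because the entries of this inverse are at most $n/\delta^2$. Rational weights of sufficient precision meet the tolerances of Section 3.1, and change the bounds above by at most a factor $2$. ∎

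**Example 1 (Motifs in random sequences).** Take any set of motifs of length $\ell\ge2$ over $\{a,c,g,u\}$ that neither begin nor end with $u$. There may be $9\cdot4^{\ell-2}$ of them, and they may overlap. The nonterminals are the words of length $\ell-1$, and the axiom is $u^{\ell-1}$. Appending a letter emits $\mathcal Z_i$ if it completes motif $i$, and $\mathcal Z_0$ otherwise. A last type, with count $1$, ends the word.

Appending $u^{\ell-1}$ and then $B$ creates no motif, so $D=2\ell-2$. Also $K\le5$ and $\sigma=O(4^\ell)$. Condition (U3) asks that the desired counts occur in some word shorter by $\varepsilon n$.

For $\ell$ at most a small multiple of $\varepsilon\log n$, we obtain a uniform word with all its motif counts prescribed, in $n\,2^{O(\ell/\varepsilon)}$ operations. The number $k$ of motifs can be a power of $n$, in which case the algorithms of [8, 11] take time exponential in a power of $n$.

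**Example 2 (Large vocabularies).** Take an automaton with $d$ states whose undistinguished transitions satisfy (U1). Let each distinguished letter label an arbitrary set of transitions. Then $K\le2d^2$, and Theorem 8 applies once $n\ge d^{O(D/\varepsilon)}$. It allows $k$ proportional to $n$, with each letter occurring once.

## 5. Large skeletons

### 5.1. Limits of the method

The threshold of Theorem 8 is polynomial in $\sigma$ and exponential in $D$. Neither feature can be removed.

**Proposition 9.** *Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time algorithm samples within total variation distance $1/4$ under (U1)–(U3). This holds for automata with $n_1=\dots=n_k=1$, in each of the following cases:*

1. *$D=2$, $\varepsilon$ is an absolute constant, and $n\ge\sigma^{1/3}$;*
2. *$\varepsilon=1/2$, $D\le5\log_2n$, and $n\ge\sigma^C$, for any fixed $C$.*

**Proof.** For some $\eta\in(0,1)$, it is NP-hard to distinguish graphs on $v$ vertices with a Hamiltonian path from those whose vertices cannot be partitioned into fewer than $\eta v$ paths [23, 2].

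Given a graph, take states $S=C_0,C_1,\dots,C_\ell$, and a state $V_a$ for each vertex $a$. The atom $\mathcal Z_0$ labels two loops at $S$ and the transitions $C_j\to C_{j+1}$, $C_\ell\to V_a$ and $V_a\to S$. The atom $\mathcal Z_a$ labels $V_a\to S$, and $V_a\to V_b$ for each neighbour $b$ of $a$. An end marker is read at $S$. Then (U1) holds with $D=2\ell+2$.

A structure with $j$ excursions from $S$, loops excepted, partitions the vertices into at most $j$ paths. A Hamiltonian path gives a structure with only $\ell+1$ atoms $\mathcal Z_0$. It suffices to show that, when such a path exists, most structures have $j<\eta v$.

In case 1, take $\ell=0$ and $n_0=\lceil\eta v\rceil-1$. For large $v$, (U3) holds with $\varepsilon=\eta/4$, and every structure has $j\le n_0<\eta v$.

In case 2, let $n$ be a large fixed power of $v$, and let $\ell=\lceil\log_2(nv^{3+2/\eta})\rceil$. There are at least $2^{n_0-\ell-1}$ structures. A structure with $j$ excursions is specified by its loops, the order of the atoms $\mathcal Z_a$, and the position, length and ending of each excursion. So there are at most $2^{n_0-j\ell}\,v!\,(n(v+1)^2)^j$ of them. The proportion with $j\ge\eta v$ tends to zero. ∎

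### 5.2. Positive weights

When every transition is allowed and the weights are moderate, the skeleton can be arbitrarily large. The following theorem covers hidden Markov models conditioned on their multiset of letters.

**Theorem 10.** *There is an absolute constant $c>0$ with the following property. Let $M_1,\dots,M_k$ be $d\times d$ integer matrices with entries in $[1,n^c]$. Give the word $a_1\cdots a_n$ the weight $\mathbf 1^{\mathsf T}M_{a_1}\cdots M_{a_n}\mathbf 1$. For any counts $n_1+\dots+n_k=n$ and any $\eta\ge\exp(-n^c)$, the weighted law on words with these counts can be sampled within total variation distance $\eta$, in time polynomial in $n$, $d$ and $1/\eta$.*

We use the following consequence of the theorems of Oppenheim [22] and Alev and Lau [1]. Consider a law on $m$-element sets. Conditionally on containing a given set of at most $m-2$ elements, the joint law of two further elements defines a weighted graph, called a link. Suppose that all links are connected. Suppose also that the random walk on each link of $m-2$ elements has second eigenvalue at most $1/(4m)$. Then the chain that removes a random element and resamples it has spectral gap at least $1/(2m)$.

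**Proof.** We may assume that $n$ is large and that the letters are labelled, hence distinct. Let $C=\lfloor n^c\rfloor$ and $\nu=\mathbf 1^{\mathsf T}/d$, and divide each $M_a$ by $d$.

*Cutting the word.* Write $M_a=\frac1{2C}\mathbf 1\nu M_a+\tilde M_a$. The entries of $d\tilde M_a$ lie in $[1/2,C]$. Expanding the product cuts the word into blocks, of weights
$$w(a_1\cdots a_j)=\tfrac1{2C}\,\nu M_{a_1}\tilde M_{a_2}\cdots\tilde M_{a_j}\mathbf 1 .$$
It suffices to draw a partition of the letters into $b$ blocks, with weight $b!\prod w$, and to concatenate the blocks in random order.

Given the word and the other cuts, each gap is cut with probability at least $p=1/(3C^2)$. Let $\gamma=p^2/8$. Outside an event of probability $\exp(-n^{0.015})$, at least $2\gamma n$ blocks are single letters, and no block is longer than $n^{0.02}$.

Throw each block of length at least $2$ into one of $m=\lceil n^{0.9}\rceil$ bins, uniformly. By Chernoff's bound, with probability at least $1-\exp(-n^{0.01})$, every bin holds at most $L=(1-\gamma)n/m$ letters. We impose this restriction from now on. It guarantees that $\gamma n$ letters always remain outside the bins.

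*Removing the factorial.* Comparison with the Gamma integral shows that $\beta(b)=\sum_{t=1}^{2n}t^be^{-t}$ lies between $b!/2$ and $3b!/2$. So it suffices, for each $t$, to sample from the weights $t^b\prod w$ and to estimate their sum. We then choose $t$ accordingly, and accept with probability $b!/(2\beta(b))$.

After division by $\prod_a tw(a)$, a configuration is a family of $m$ disjoint bins, with weight $\prod_i\phi(X_i)$, where
$$\phi(X)=\prod_{B\in X}\frac{t\,w(B)}{m\prod_{a\in B}t\,w(a)}.$$
Replacing one letter of $X$ changes $\phi(X)$ by a factor at most $2C^2$.

Let each bin also take a different token from a pool of $n$ tokens. This multiplies the total weight by a known constant, and lets us regard a configuration as a set of $m$ distinct elements. All links are connected through empty bins.

*Mixing.* Fix $m-2$ bins, and let $X,X'$ be independent bins drawn according to $\phi$ from the remaining letters and tokens. Let $\alpha=4C^2L/(\gamma n)$. A letter of $X$ can be replaced in at least $\gamma n/2$ ways, and each result arises from at most $L$ bins containing that letter. Hence, for distinct letters or tokens $u,v$,
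$$\Pr(u\in X)\le\alpha,\qquad \Pr(u,v\in X)\le\alpha^2 .$$

Let $J$ be the number of letters and tokens common to $X$ and $X'$. Write $\mathbf 1_{J=0}=1-J+(J-1)_+$. The kernel $J$ is positive semidefinite. The nonnegative kernel $(J-1)_+\le\binom J2$ has row averages at most $\lambda=2L^2\alpha^2=n^{-1.6+O(c)}$. Also $\Pr(J=0\mid X)\ge1-2L\alpha\ge1/2$. So whenever $\mathbb Ef(X)=0$,
$$\mathbb E\bigl[f(X)f(X')\mathbf 1_{J=0}\bigr]\le\lambda\,\mathbb Ef(X)^2\le2\lambda\,\mathbb E\bigl[f(X)^2\mathbf 1_{J=0}\bigr].$$
This holds on a hyperplane, so the second eigenvalue of the link is at most $2\lambda\le1/(4m)$. All configurations have probability at least $2^{-\mathrm{poly}(n,d)}$. The resampling chain therefore mixes in polynomial time.

*Implementation.* To resample a bin, draw a list of blocks of total length at most $L$ over the available letters, with repetitions allowed. A list of $j$ blocks gets weight $\phi/j!$. This is a dynamic program on lengths and states. Two given positions carry the same letter with probability at most $2C^2/(\gamma n)$. So the list has no repetition with probability at least $1/2$, and we accept it in that case.

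To estimate the total weight, multiply $\phi(X)$ by $s^{|X|}$, where $|X|$ is the number of letters in $X$. The mixing proof is unchanged. For $s$ exponentially small, only empty bins matter. Increase $s$ to $1$ by factors of at most $1+1/n$. Each ratio of successive total weights is the mean of a variable in $[1,e]$, and is estimated by sampling [19].

We perform all approximations with error at most $\eta/100$. For small $c$, the restriction on the bins costs less than $\eta/10$. ∎

## 6. Conclusion

We have shown that exact frequencies can be imposed on arbitrarily many types of atoms at a cost that does not depend on their number. For context-free specifications, the cost is $n\kappa^{O(1)}$ expected operations once $n$ exceeds a power of the condition number, and the output is exactly uniform. Connectivity through undistinguished atoms, together with some spare room, bounds this number, and a threshold of this kind is unavoidable unless $\mathrm{NP}=\mathrm{RP}$. For automata with positive, moderately bounded weights, almost exact generation is polynomial for any number of states.

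The exponents in our thresholds are large, and we have not tried to optimize them. Their best values, the set and cycle constructions, and an exact context-free version of Theorem 10 remain open.
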